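\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Cox}{\operatorname{Cox}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\nn}{\mathfrak{n}}

\title{\bf The defining ideals of Cox rings of weak Del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

All the linear systems of a projective variety can be studied at once through a single graded algebra, introduced in this generality by Hu and Keel~\cite{HK}.

\begin{definition}
For a smooth projective variety $X$ whose Picard group is free of finite rank, the {\em Cox ring} is
\[
\Cox(X)=\bigoplus_{D\in\Pic(X)}H^0(X,D).
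\]
The product is defined after choosing divisors that represent a basis of $\Pic(X)$.
\end{definition}

On a surface we grade this ring also by $\deg D=-K\cdot D$. Batyrev and Popov~\cite{BP} showed that the Cox ring of a Del Pezzo surface with $K^2\le5$ is generated in degree one, and conjectured that its relations are generated in degree two. After work of Stillman, Testa and Velasco~\cite{STV} and of Serganova and Skorobogatov~\cite{SS}, Laface and Velasco~\cite{LV} gave a proof for $K^2\ge2$. The case $K^2=1$ is due to Testa, V\'arilly-Alvarado and Velasco~\cite{TVV}, with a genericity assumption in characteristic two. Sturmfels and Xu~\cite{SX} gave an independent proof for general surfaces.

These results need the blown up points to be in general position, and the singular case is proposed as a problem in~\cite{TVV}. For {\em weak} Del Pezzo surfaces, where $-K$ is only nef and big, the degrees of the generators are described by Artebani and P\'erez Garbayo~\cite{APG}. To our knowledge the relations have only been found one singularity type at a time, for $K^2\ge3$ and for some types with $K^2\le2$ (see~\cite{HT,Der,HKL,DHHKL,AGL}).

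The aim of this paper is to extend the theorem of~\cite{LV} to all weak Del Pezzo surfaces, over an algebraically closed field of any characteristic. We prove the following statements in Section~\ref{sec:main}.
\begin{enumerate}
\item Every minimal relation contains a monomial with at most two factors of positive degree. The only possible exceptions are two explicit kinds of cubic relations, each caused by three collinear points.
\item The relations are always generated in degree at most $6$. This bound is attained for every value $K^2\le5$.
\item For $K^2\le5$, the ring has generators of degree at most one and relations of degree at most two if and only if every singular point of the anticanonical model has Milnor number at most $6-K^2$.
\end{enumerate}

The idea of capturing curves one after another by means of vanishing theorems comes from~\cite{LV} and~\cite{TVV}. We use it in a dual form and combine it with restriction to an anticanonical curve, a technique used systematically in~\cite{Har}. This way we only have to capture one factor of each monomial, and no classification of weak Del Pezzo surfaces is needed for (1) and (2). The smooth case is not assumed.

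\section{A geometry of relations}\label{sec:method}

Suppose that $R=\Cox(X)$ is finitely generated. Write $R=S/I$, where $S$ is the polynomial ring on a minimal set of homogeneous generators, and let $\nn\subset S$ be the ideal of the variables. A {\em minimal relation} is a homogeneous element of $I\setminus\nn I$, and $b_{1,D}=\dim(I/\nn I)_D$. We often use one letter for a curve, its class and its equation.

\begin{definition}
A section in $R_D$ is {\em reducible} if it lies in a subspace $gR_{D-G}$ with $g\in R_G$ and $G\ne0,D$. A {\em cocycle} of degree $D$ is a function $\varphi$ on the reducible sections that is linear on each of these subspaces. To {\em correct} $\varphi$ is to subtract from it a linear form on $R_D$.
\end{definition}

\begin{lemma}\label{lem:dual}
Evaluating cocycles on relations, monomial by monomial, identifies the cocycles modulo linear forms with the dual of $(I/\nn I)_D$.
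\end{lemma}
\begin{proof}
A cocycle defines a linear form on $(\nn^2)_D$ that vanishes on $(\nn I)_D$. Conversely, let $\psi$ be such a form. Factor a reducible section into irreducible ones, lift the factors to $S$, and apply $\psi$ to the product. The result does not depend on the lifts. Hence $\varphi(gu)=\psi(\tilde g\tilde u)$ for arbitrary lifts of $g$ and $u$, and $\varphi$ is a cocycle. It extends to a linear form on $R_D$ exactly when $\psi(I_D)=0$.
\end{proof}

This is the dual of the description of $b_{1,D}$ by Koszul homology in~\cite{LV}.

\begin{definition}
A section $g\in R_G$ with $G\neq0,D$ is {\em captured} if $\varphi$ vanishes on $gR_{D-G}$. A class is captured if all its sections are.
\end{definition}

The captured sections of a class form a vector space, and multiples of captured sections are captured. A class $G$ is captured if and only if $D-G$ is. If $\varphi$ is linear on two subspaces, it can be corrected to vanish on both.

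For a point $p$ of the projective space $\pp(R_D^*)$, let $W_p\subset R_D$ be the hyperplane of sections vanishing at $p$. We call $p$ captured if $\varphi$ vanishes on $W_p$.

\begin{lemma}\label{lem:points}
Let $P$ be a finite set of points such that each $W_p$ has the form $gR_{D-G}$.
\begin{enumerate}
\item If $|P|\le2$ or $P$ is not collinear, a correction captures all of $P$.
\item If $P$ consists of three collinear points and every reducible section lies in some $W_p$, then $b_{1,D}=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Capture two points $p,q$. If $r$ is off the line $pq$, then $W_r=(W_r\cap W_p)+(W_r\cap W_q)$, so $r$ is captured. The other points of that line are then captured from $p$ and $r$.

(2) The cocycles are the functions that are linear on three hyperplanes of a pencil. They form a space of dimension $\dim R_D+1$.
\end{proof}

\section{Weak Del Pezzo surfaces}\label{sec:weak}

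From now on $X$ is a weak Del Pezzo surface, $Y$ is its anticanonical model and $n=9-K^2$. A class $G$ with $G^2=\deg G-2$ is called a {\em root}, an {\em exceptional class} or a {\em conic class} when its degree is $0$, $1$ or $2$ respectively. A $(-1)$-curve is called a {\em line}.

The following facts hold in every characteristic (see \cite{Dem}, \cite{HW}, \cite[Theorem III.1]{Har} and \cite[Remark 1.4]{TVV}).
\begin{itemize}
\item $X$ is $\pp^2$, $\ff_0$, $\ff_2$, or is obtained from $\pp^2$ by $n\le8$ blow ups at points not lying on $(-2)$-curves. Contracting a line gives another weak Del Pezzo surface.
\item The negative curves are the lines and the $(-2)$-curves. They generate the effective cone if $n\ge2$. Every exceptional class is represented by a line plus $(-2)$-curves.
\item The $(-2)$-curves are the only curves of degree $0$. Their connected components are ADE diagrams and correspond to the singular points of $Y$. By the {\em Milnor number} of a singular point we mean the number of curves in its component. A root that is an integral combination of $(-2)$-curves is effective up to sign.
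\item If $K^2\ge3$ then $|-K|$ embeds $Y$, and the image is cut out by quadrics if $K^2\ge4$. If $K^2=2$ it defines a finite double cover $Y\to\pp^2$.
\item A nef class $M$ has no higher cohomology and no base points, except that $|-K|$ has one base point $p_0$ when $K^2=1$. If $M$ is also big or a conic class, then $H^1(K+M)=0$.
\item The general member $C$ of $|-K|$ is integral. We write $s$ for its equation.
\end{itemize}

In the rest of this section $n\ge3$. Let $\NN$ be the set of classes $M$ with $M\cdot N\ge0$ for all exceptional classes $N$. We call $M$ {\em positive} if $M\cdot N\ge1$ for all of them. These are the nef and the ample classes of a Del Pezzo surface with the same Picard lattice, and numerical statements may be checked on such a surface. We recall four of them.
\begin{itemize}
\item The classes of square $0$ in $\NN$ are the multiples of conic classes.
\item The exceptional classes orthogonal to a conic class $Q$, which we call {\em vertical}, form $n-1$ pairs $v+v'=Q$ and span $Q^\perp$.
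\item For a root $\alpha$ and an exceptional class $N$ we have $N\cdot\alpha\le1$, unless $K^2=1$ and $N=-K-\alpha$, in which case $N\cdot\alpha=2$.
\item Two exceptional classes with $N\cdot N'\ge2$ satisfy
\begin{equation}\label{eq:pairs}
N+N'=\begin{cases}-K&(K^2=2,\ N\cdot N'=2),\\ -K+E,\ E\text{ exceptional}&(K^2=1,\ N\cdot N'=2),\\ -2K&(K^2=1,\ N\cdot N'=3).\end{cases}
\end{equation}
\end{itemize}
If $K^2=2$, at most four exceptional classes meet pairwise, because $j$ such classes give $j(j-2)\le j^2/2$ by the Hodge index theorem. If $K^2=1$, a line through $p_0$ is a component of an anticanonical curve. Therefore
\begin{equation}\label{eq:p0}
\begin{gathered}
\text{an exceptional class $N$ has a member missing $p_0$}\\
\text{unless the root $N+K$ is effective up to sign.}
\end{gathered}
\end{equation}

\begin{definition}
A class $M$ is {\em full} if $R_M\to H^0(C,M|_C)$ is surjective.
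\end{definition}

Exceptional classes are full, and so is $-K$.

\begin{lemma}\label{lem:full}
Let $M\in\NN$ have degree at least $2$. Then $M$ has a member missing any given point that is not on a $(-2)$-curve. Moreover $M$ is full, unless $M=tQ$ with $Q$ a conic class and $t\ge2$.
\end{lemma}
\begin{proof}
Suppose $M\cdot y<0$ for a $(-2)$-curve $y$. Then $M-y$ lies between $M$ and its reflection in $y$, so it is in $\NN$. It has the same degree as $M$ and its square is no smaller. There are finitely many classes of a given degree in $\NN$, so by repeating this step we reach a nef class. Both claims hold for that class, and the $(-2)$-curves miss $C$.
\end{proof}

\begin{lemma}\label{lem:root}
Let $M$ be positive of degree at least $2$, and let $\alpha$ be a root such that $M-\alpha$ is not full. Then either $K^2=1$ and $M\cdot\alpha=\deg M-1$, or $K^2=2$, $\alpha=-K-Q$ and $M+K$ is a positive multiple of the conic class $Q$. In both cases $M\cdot\alpha>0$, and $M\cdot\alpha\ge M\cdot\alpha'$ for every root $\alpha'$.
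\end{lemma}
\begin{proof}
If $M-\alpha\notin\NN$, then $K^2=1$ and $M\cdot(-K-\alpha)=1$. Maximality follows from $M\cdot(-K-\alpha')\ge1$.

Otherwise $M-\alpha=tQ$ with $t\ge2$, so $\alpha\cdot v\ge1$ for all vertical $v$. A pair $v,v'$ not containing $-K-\alpha$ shows that $\alpha\cdot Q\le2$. Hence $\alpha\cdot v=1$ for all $v$, and $\alpha=-K-cQ$. The equations of a root give $K^2=2$ and $c=1$. Finally $Q\cdot\alpha'\le2=Q\cdot\alpha$.
\end{proof}

\begin{lemma}\label{lem:line}
Let $M\in\NN$ satisfy $M^2\ge\deg M\ge3$. If $a$ is an exceptional class with $M\cdot a\le1$, then $M-a$ is full.
\end{lemma}
\begin{proof}
Suppose $\mu=N\cdot a>M\cdot N$ for an exceptional class $N$. Then $M\cdot(N+a)\le\mu$, which contradicts~\eqref{eq:pairs} if $\mu\ge2$. If $\mu=1$, then $K+M$ is negative on the conic class $N+a$. This is impossible, because $K+M$ is effective on a Del Pezzo surface by Riemann--Roch. So $M-a\in\NN$. Since $(M-a)^2\ge\deg M-3$, Lemma~\ref{lem:full} applies.
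\end{proof}

\section{The Cox rings of weak Del Pezzo surfaces}\label{sec:gens}

Let $D\ne0$ be nef. Contract lines orthogonal to $D$ until none is left. We obtain a morphism $\pi:X\to X'$, and $D$ is pulled back from a class with the same sections, which we also call $D$. The points of $X'$ over which $\pi$ is not an isomorphism are its {\em centres}. They do not lie on $(-2)$-curves, each line contains at most one of them, and there are fewer than $K_{X'}^2$ of them. A section is reducible on $X$ if and only if it is reducible on $X'$ or vanishes at a centre.

If $X'$ has Picard rank at least $4$, then
\[
D=-K_{X'}+B\quad\text{with $B$ nef.}
\]

\begin{lemma}\label{lem:toric}
Suppose $X'$ has Picard rank at most $3$. Suppose $D$ is not a conic class, the class of a line in $\pp^2$, or the hyperplane class of the quadric cone on $\ff_2$. Then $R_D$ and every $W_p$ with $p\in X'$ are spanned by sections that are reducible on $X'$.
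\end{lemma}
\begin{proof}
The surface $X'$ is toric, and $D=A+M$ with $A$ an invariant nef curve and $M\ne0$ nef. This is clear in rank at most $2$. In rank $3$ the class $D+K$ is nef, and we take $A^2=0$ if $X'$ is Del Pezzo and $A^2=1$ otherwise.

Sections of nef classes restrict surjectively to the invariant curve $A\cong\pp^1$. So $R_A\otimes R_M\to R_D$ is surjective. The kernel of evaluation at $p$ on this tensor product is spanned by products with one factor vanishing at $p$.
\end{proof}

\begin{definition}
Let $n\ge3$. A class $f$ is {\em special} if it is the fibre of a conic bundle with exactly one reducible fibre, or the pullback of a line under a birational morphism to $\pp^2$ with exactly one centre. The reducible fibre, or the exceptional curve, is the {\em tail} of $f$.
\end{definition}

Writing $N,N_i$ for lines and $y_i$ for $(-2)$-curves, a tail is one of the following:
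\begin{enumerate}
\item[(T1)] a reduced fibre, which is a chain $N_1,y_1,\dots,y_{n-2},N_2$;
\item[(T2)] a fibre made of a double line $N$ and $n-1$ curves $y_i$;
\item[(T3)] an exceptional chain $y_1,\dots,y_{n-1},N$.
\end{enumerate}
Each line of a tail meets one of its $(-2)$-curves. These form a connected set if $n\ge4$.

The next lemma is essentially contained in~\cite{APG} over $\mathbb C$. We include a proof that works in every characteristic.

\begin{lemma}\label{lem:gens}
If $n\ge3$, then $R$ is generated by the negative curves, one general member of each special class, the section $s$ and, when $K^2=1$, a second anticanonical section $s'$.
\end{lemma}
\begin{proof}
Suppose $R_D$ is not spanned by reducible sections and $D\neq0$ is not a negative curve. Then $D$ is nef. If $X'$ has rank at most $3$, then $D$ is one of the three classes of Lemma~\ref{lem:toric}, and all negative curves orthogonal to $D$ have the same image under $|D|$. Hence $D$ is special. So assume that $X'$ has rank at least $4$.

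Let $B=0$. If $X'$ has a $(-2)$-curve, the corresponding singular point gives a hyperplane of reducible sections. A centre would give a second one. So $X=X'$, and $s$ spans a complement. If $X'$ is Del Pezzo with $K_{X'}^2\ge2$, the reducible sections span, because no point lies on the anticanonical images of all lines. If $K_{X'}^2=1$, then $X=X'$ and $s,s'$ span.

Let $B\ne0$. A curve orthogonal to $D$ gives a hyperplane of reducible sections, and a general product of sections of $-K_{X'}$ and $B$ lies outside it. So $D$ is ample on $X$. Let $\lambda\ne0$ be a linear form vanishing on the reducible sections, and put $d=\deg D$.

If $d=2$, then $K^2=1$, $D=-2K$ and $X$ is Del Pezzo. In this case $s^2,ss',s'^2$ and a pair of lines span $R_D$. So $d\ge3$.

Let $b$ be a line with $m=D\cdot b$ minimal. Then $D-b\in\NN$ by~\eqref{eq:pairs}. Also $D^2\ge dm$, because $D+mK\in\NN$. So $(D-b)^2\ge m(d-2)-1$ and $D-b$ is full. Hence $\lambda$ is proportional to evaluation at $b\cap C$, for every integral $C\in|-K|$. As $b$ is not contracted, this point cannot move. Thus $K^2=1$, $p_0\in b$, and $\lambda$ is evaluation at $p_0$.

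It remains to find a reducible section missing $p_0$. If $D\cdot y\le d-2$ for some $(-2)$-curve $y$, use $y$ and $D-y\in\NN$. Otherwise $D\cdot y=d-1$ for all $y$, so $m=1$. The exceptional classes orthogonal to $b$ come in pairs with sum $-K+b$, so one of them, $a$, has $D\cdot a\le(d+1)/2$. Then $D-a\in\NN$ by~\eqref{eq:pairs}. If $a+K$ were effective up to sign, then $D\cdot a=1$, and the root $a-b$ would be effective up to sign and orthogonal to $D$. So $a$ and $D-a$ both have members missing $p_0$.
\end{proof}

\section{The strategy}\label{sec:strategy}

\begin{definition}
A section is {\em long} if its divisor has at least three components of positive degree, counted with multiplicity. A class is {\em collinear} if it is either
\begin{enumerate}
\item[(a)] the pullback of a line under a birational morphism $X\to\pp^2$ whose centres are three collinear points, or
\item[(b)] the pullback of $-K_{X'}$, where $X'$ is the minimal resolution of a cubic surface with singularities exactly $2A_2$, and $X\to X'$ has a single centre, which lies on the line joining the singular points.
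\end{enumerate}
\end{definition}

Collinear classes have degree $3$. For every class $D$ that is not collinear we will prove the following statement.
\begin{itemize}
\item[$(*)$] Every cocycle of degree $D$ can be corrected to vanish on all long sections. If $\deg D\ge7$, it can be corrected to vanish identically.
\end{itemize}
Put $d=\deg D$. There is nothing to prove if $d\le2$. If $D$ is effective and not nef, all its sections share a factor and $\varphi$ is linear. So let $D$ be nef with $d\ge3$.

\begin{lemma}\label{lem:lowrank}
Statement $(*)$ holds if $X'$ has Picard rank at most $3$.
\end{lemma}
\begin{proof}
The ring $\Cox(X')$ is a polynomial ring. By Lemma~\ref{lem:dual} we can correct $\varphi$ to vanish on the sections reducible on $X'$. Then $\varphi=0$ whenever Lemma~\ref{lem:toric} applies.

If $D$ is the class of a line in $\pp^2$, apply Lemma~\ref{lem:points} to the centres, no four of which are collinear.

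If $D$ is the hyperplane class of the quadric cone, apply it to the centres together with the vertex. This fails only when there are exactly two centres and they lie on one ruling. In that case capture the two centres. A long section through the vertex consists of the $(-2)$-curve of $\ff_2$ and two fibres, one of them reducible on $X$. So it vanishes at the centres.
\end{proof}

In Sections~\ref{sec:moves}--\ref{sec:genusone} we rename $X'$ as $X$ and keep the centres as marked points. Thus $n\ge3$ and $D=-K+B$ with $B$ nef. We choose $C$ missing the centres and, if $K^2\ge2$, the intersection points of lines.

Let $P$ consist of the centres and of the connected components of the union of the $(-2)$-curves orthogonal to $D$. Each $p\in P$ defines a hyperplane $W_p$ on which $\varphi$ is linear. If $p$ is captured, so is every curve meeting $p$.

A {\em monomial} will be a monomial of degree $D$ in the generators of Lemma~\ref{lem:gens}. To prove $(*)$ we do two things:
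\begin{enumerate}
\item capture the centres and, if $B\ne0$, the anticanonical generators;
\item show that $\varphi$ vanishes on every long monomial.
\end{enumerate}
This is enough, because the expansion of a long section involves only long monomials. If $d\ge7$, then $B\ne0$ and every monomial without an anticanonical factor is long.

\section{Capture moves}\label{sec:moves}

In this section $B\ne0$. A {\em hub} is a centre, or a $(-2)$-curve $y$ such that $D-y$ is full. By Lemma~\ref{lem:root}, every $(-2)$-curve orthogonal to $D$ is a hub. A correction captures $s$ together with any one hub.

\begin{lemma}\label{lem:hub}
Suppose $s$ and a hub $\Gamma$ are captured. Then the following are captured:
\begin{enumerate}
\item all anticanonical sections;
\item every curve or centre contained in an anticanonical divisor that misses $\Gamma$; this includes all other centres and all $(-2)$-curves outside the connected component of $\Gamma$;
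\item every positive class $M\ne D$, provided that $\Gamma$ is a centre or $D\cdot\Gamma=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $J\subset R$ be the ideal of sections vanishing on $\Gamma$. Then $R_D=sR_B+J_D$ and $R_{-K}=ks+J_{-K}$. The second equality gives (1).

If $h\in R_{-K}$ misses $\Gamma$, then $R_D=hR_B+J_D$. Let $z=ht+j$ vanish on a curve or centre contained in $h$. Then $ht$ and $j$ vanish there too, so $\varphi(z)=\varphi(ht)+\varphi(j)=0$.

For the last part of (2) we need $|-K|$ to separate the centres and singular points from one another. This is clear if $K^2\ge3$. If $K^2=2$, there is at most one centre, and a singular point is the only point of its fibre over $\pp^2$. If $K^2=1$, there is no centre, and an anticanonical curve on $Y$ has at most one singular point.

For (3), let $g\in R_{D-M}$. We may assume $g\notin J$ and $\deg M\ge2$, and it suffices to show that $R_M=sR_{M+K}+J_M$. If $\Gamma$ is a centre, then $M+K\in\NN$ has a member missing it. Otherwise $M\cdot\Gamma\le0$, so $M-\Gamma$ is full by Lemma~\ref{lem:root}.
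\end{proof}

\begin{lemma}\label{lem:moves}
Let $a,b$ be lines meeting $C$ in different points.
\begin{enumerate}
\item If $s$ and a $(-2)$-curve $y$ are captured and $M-y$ is full, then $M$ is captured.
\item If $s,a,b$ are captured, $\deg M\ge3$, and $M-a$ and $M-b$ are full, then $M$ is captured.
\item If $D-a-b$ is full, a correction captures $s$, $a$ and $b$.
\item Let $K^2=1$, let $s,s'$ be captured, and let $G$ be an effective divisor with $B-G$ full. If $G$ misses $p_0$, a further correction captures $G$. If a captured divisor $G_0$ and some member of $|D-G-G_0|$ miss $p_0$, then $G$ is already captured.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) and (2), restrict to $C$. There $y$ is a unit, and $M$ separates the points $a\cap C$ and $b\cap C$.

For (3), capture $s$ and $a$. The form $u\mapsto\varphi(bu)$ then vanishes on the sections that vanish at $a\cap C$. Subtract from $\varphi$ a suitable multiple of evaluation at that point.

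In (4), a section of $D-G$ vanishing at $p_0$ lies in $(s,s')$. So $u\mapsto\varphi(Gu)$ is a multiple of evaluation at $p_0$, and both claims follow.
\end{proof}

\section{Divisors of genus at least two}\label{sec:genustwo}

We prove $(*)$ when $B\ne0$. There are three cases.

\subsection{Divisors with $d=3$}
Here $K^2=1$ and $\deg B=2$. So $B$ is a conic class, or $-K+E$ with $E$ a line, or $-2K$. Accordingly $\beta=B^2/2$ is $0$, $1$ or $2$.

Let $\mathcal G$ be the set of exceptional classes $G$ with $B\cdot G=\beta$. For these, $G'=B-G$ is exceptional. A long monomial without anticanonical factors contains three lines. Since $B\cdot D=2\beta+2$, one of them lies in $\mathcal G$ or equals $E$. We capture all such lines.

Suppose $D\cdot y=0$ for a $(-2)$-curve $y$, and use $y$ as a hub. The class $D-E=-2K$ is positive, so $E$ is captured. A line $G\in\mathcal G$ that meets $y$ is captured. If it misses $y$, then $D-G-y$ is a conic class and Lemma~\ref{lem:moves}(1) applies.

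Now suppose $D$ is ample, and capture $s,s'$. Make $\mathcal G$ a graph by joining $G_1$ and $G_2$ when $G_1\cdot G_2=\beta$. For such a pair,
\[
D-G_1-G_2=-K+(G_1'-G_2),
\]
where $G_1'-G_2$ is a root orthogonal to $D$. So this class has a member missing $p_0$, by~\eqref{eq:p0}.

Call a vertex $G$ {\em bad} if $G+K$ is effective up to sign. There are no bad vertices if $\beta=2$. Two bad vertices cannot be disjoint, since their difference would be a root orthogonal to $D$ and effective up to sign. So there are at most two if $\beta=0$ and at most four if $\beta=1$. The three graphs are as follows.
\begin{itemize}
\item For $\beta=0$ it is the complete $7$-partite graph on $14$ vertices.
\item For $\beta=1$ it has $56$ vertices of valence $27$. Two vertices with intersection number at most one have at least ten common neighbours.
\item For $\beta=2$ it is the connected graph of the roots of $E_8$, joined when their angle is $120^\circ$.
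\end{itemize}
In each case the vertices that are not bad span a connected subgraph, and every vertex has a neighbour in it. Lemma~\ref{lem:moves}(4) captures one vertex of this subgraph and then all of $\mathcal G$. It also captures $E$, because $D-E-G=-2K-G$ has a member missing $p_0$ when $G$ is not bad.

\subsection{Divisors with $d\ge4$ and $B=tQ$}
Here $Q$ is a conic bundle and $D\cdot Q=2$. A monomial that is long, or has an anticanonical factor, contains a vertical line or a smooth fibre. So it suffices to capture $Q$, the vertical lines and the centres. For a vertical line $G$ put
\[
G'=Q-G,\qquad M=D-G=-K+G'+(t-1)Q.
\]
Then $M\in\NN$ and $M^2=K^2+1+4(t-1)\ge\deg M\ge3$.

Suppose some fibre contains a $(-2)$-curve $y$, and use it as a hub. The centres are captured, and so is $Q$, because $D-Q$ is positive. If $G$ meets $y$ it is captured. Otherwise $G'\cdot y=0$. Then $-K+G'-y$ is nonnegative on every exceptional class and $(M-y)^2>0$. So $M-y$ is full and $G$ is captured.

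Otherwise there are $n-1\ge2$ fibres made of two lines. It is enough to capture $s$, the centres, and two lines $a,b$ in different fibres. Indeed $Q$ is then captured, and so are the other vertical lines, by Lemmas~\ref{lem:line} and~\ref{lem:moves}(2).

If there is no centre, use Lemma~\ref{lem:moves}(3). If $p$ is a centre, use it as a hub. For $K^2\ge3$, every line passes through $p$ or is captured by Lemma~\ref{lem:hub}(2). For $K^2=2$, let $G$ lie in one of the five or more reducible fibres missing $p$. Then $B-G$ has a member missing $p$. So $R_M$ is spanned by multiples of $s$ and sections vanishing at $p$, and $G$ is captured.

\subsection{Divisors with $d\ge4$ and $B$ big}
Here $D^2\ge d+2$, and the lattice $B^\perp$ is negative definite.

\begin{lemma}\label{lem:start}
Suppose that $P\ne\emptyset$ or that $X$ has a special class. Then a correction captures the anticanonical sections, all of $P$ and all positive classes $M\ne D$. It also captures all $(-2)$-curves, with the possible exception of two adjacent curves $y,y'$. If there is an exception, then $K^2=1$, $D\cdot(y+y')=d-1$, and all other curves of their connected component are orthogonal to $D$.
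\end{lemma}
\begin{proof}
Suppose first that $D\cdot y_0=0$ for a $(-2)$-curve $y_0$, and use it as a hub. Let $y_1$ be another such curve, disjoint from $y_0$. An exceptional class $N$ with $N\cdot y_i=2$ has $D\cdot N=d$. There is no $N$ with $N\cdot y_0=N\cdot y_1=D\cdot N=1$, since $2N+y_0+y_1\in B^\perp$ would have square $0$. So $D-y_0-y_1\in\NN$. Its square is positive, so it is full and $y_1$ is captured.

By Lemma~\ref{lem:hub}, only the connected component $\Sigma$ of $y_0$ remains. By Lemma~\ref{lem:moves}(1), capture passes from a curve $y$ to a neighbour $y'$ whenever $D-y-y'$ is full. If it is not full, Lemma~\ref{lem:root} gives $K^2=1$ and shows that $D\cdot(y+y')=d-1$ is the largest value of $D$ on a root. The sum of all curves of $\Sigma$ is a root, so the other curves of $\Sigma$ are orthogonal to $D$.

If there is no such $y_0$ but there is a centre, use the centre as a hub and apply Lemma~\ref{lem:hub}.

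Finally let $P=\emptyset$, and let $\Sigma$ be a component containing a $(-2)$-curve of a tail. If $K^2\ge3$, Lemma~\ref{lem:root} has no exceptions. If $K^2\le2$, then $\Sigma$ has at least five curves, all positive on $D$. So $D$ does not take its largest value on one curve of $\Sigma$, nor on the sum of two adjacent ones. In both cases any curve of $\Sigma$ is a hub, and all $(-2)$-curves are captured as before.

Let $M$ be positive of degree at least $2$. If $K^2\ge3$, then $M-y$ is full for any $y$. If $K^2\le2$, take adjacent curves $y,y'$. As $y+y'$ is a root, Lemma~\ref{lem:root} shows that $M-y$ or $M-y'$ is full. So $M$ is captured.
\end{proof}

Whenever this lemma applies, we assume that its correction has been made.

\begin{lemma}\label{lem:special}
The cocycle vanishes on every long monomial $Z$ with a special factor $f$.
\end{lemma}
\begin{proof}
Suppose $\varphi(Z)\ne0$. Then no proper factor of $Z$ is captured. In particular $Z$ misses $P$ and has no anticanonical factor.

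We first show that the $(-2)$-curves of the tail of $f$ are captured. Only the curves $y,y'$ of Lemma~\ref{lem:start} are in doubt. If just one of them lies in the tail, it meets a curve orthogonal to $D$ and is captured.

Suppose both lie in the tail. Write the exceptional class $N=-K-y-y'$ as $e+\Delta$, with $e$ a line and $\Delta$ a sum of $(-2)$-curves. Then $D\cdot N=1$, so $D\cdot\Delta=0$. We have $\Delta\ne0$, because $N$ is negative on a curve adjacent to $y+y'$. Since $N^2=-1$, the line $e$ meets $\Delta$. So $Z$ contains no component of $N$, and $1=Z\cdot N\ge f\cdot N=\deg f$. This is absurd.

Next suppose that $f\cdot G\ge2$ for a factor $G$ of $Z$. The class $M=f+G$ is nef, with $M^2\ge\deg M$ and $2\le\deg M\le6$. Contract the lines orthogonal to $M$ successively, and call the result $X_M$. The contracted curves lie in the tail and miss $G$. By the Hodge index theorem $K_{X_M}^2\le6$, so $f$ is special on $X_M$. Its tail there contains a $(-2)$-curve, and two adjacent ones if $K_{X_M}^2\le2$. By Lemma~\ref{lem:root} on $X_M$, the class $M-y$ is full for one of these curves $y$. So $M$ is captured, a contradiction.

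Thus $f\cdot G\le1$ for all factors $G$. Since $D$ is positive, each line of the tail meets a factor that lies outside the tail. This is impossible in case (T2). In case (T3), that factor is the strict transform of a plane line through all $n$ blown up points. Then $n=3$ and the factor is a $(-2)$-curve, which is captured.

In case (T1) we find sections $G_1,G_2$ of the conic bundle, meeting $N_1$ and $N_2$ respectively. The class $M=f+G_1+G_2$ agrees with $-K$ on the components of the tail, so $M=-K+cf$. If $c\ge0$, then $M$ is positive, and $M\neq D$ because $B$ is big. So $M$ is captured. If $c<0$, then $K^2\ge4$, and the anticanonical divisor $G_1+G_2+(1-c)f$ misses the captured hub $y_1$. So $G_1$ is captured by Lemma~\ref{lem:hub}(2). Both cases contradict $\varphi(Z)\neq0$.
\end{proof}

It remains to treat the monomials in negative curves that miss $P$. Each of them contains exactly $d$ lines.

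\begin{lemma}
Statement $(*)$ holds if $K^2=2$ and $D=-2K$.
\end{lemma}
\begin{proof}
If there are $(-2)$-curves, they all belong to $P$. When a line $G$ misses them, so does the line $-K-G$, and Lemma~\ref{lem:hub}(2) captures $G$.

Let $X$ be Del Pezzo. If $G\cdot a=1$, then $D-G-a$ is a conic class. So a line that has intersection number one with two captured lines is captured. If there is a centre $p$, then $G$ is captured unless $p$ lies on $-K-G$. This leaves at most four lines, and the rule captures them.

If there is no centre, Lemma~\ref{lem:moves}(3) captures two lines with intersection number one. The graph of such pairs is connected, and so is the set of $27$ neighbours of each vertex. Hence the rule captures all lines.
\end{proof}

We now exclude this divisor. Let $m$ be the least value of $D$ on a line, and put
\[
\tau=\frac{D^2}{d}\ \text{ if } m\ge2,\qquad \tau=\frac{D^2-2}{d-1}\ \text{ if } m=1.
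\]
A line $G$ is {\em small} if $D\cdot G\le\tau$. In both cases a small line satisfies
\begin{equation}\label{eq:small}
(d-1)\,D\cdot G\le D^2-2.
\end{equation}
The Hodge index theorem gives $K^2D^2\le d^2$. If $K^2=m=1$ and $D\cdot e=1$, we can also apply it to $D+e$ and $-K+e$, which gives
\begin{equation}\label{eq:hodge}
2(D^2+1)\le(d+1)^2.
\end{equation}

\begin{lemma}\label{lem:small}
If $G$ is small and $N$ is exceptional, then $G\cdot N<\max(2,D\cdot N)$.
\end{lemma}
\begin{proof}
Suppose not, and use~\eqref{eq:pairs}. If $K^2=2$, then $D\cdot G\ge d-2$. Now~\eqref{eq:small} forces $d=4$ and $D^2=8$, so $D=-2K$.

Let $K^2=1$. If $G\cdot N=3$, then $D\cdot G\ge2d-3$, against~\eqref{eq:small}. If $G\cdot N=2$, then $m\le2$ and $D\cdot G\ge d+m-2$. For $m=2$ this gives $D^2\ge d^2$, so $D=-dK$ and $m=d\ge4$, a contradiction. For $m=1$, the inequalities~\eqref{eq:small} and~\eqref{eq:hodge} force $d=4$ and $D^2=11$. This contradicts $D^2\equiv d\pmod2$.
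\end{proof}

\begin{lemma}
Statement $(*)$ holds if there are two lines $a,b$ with $D\cdot a=D\cdot b=1$.
\end{lemma}
\begin{proof}
Distinct exceptional classes in $B^\perp$ are orthogonal. So $a$ and $b$ are disjoint, and $D-a$ and $D-b$ are positive by Lemma~\ref{lem:small}. If Lemma~\ref{lem:start} applies, it captures $a$ and $b$.

Otherwise $D-a-b$ is full by Lemma~\ref{lem:line}, and we capture $s,a,b$ by Lemma~\ref{lem:moves}(3). If $K^2=1$, then $B$ is full of degree at least $3$, so it contracts $a$ and $b$ to different points. Hence $R_B=aR_{B-a}+bR_{B-b}$, and $s'$ is captured too.

Take a monomial in negative curves that contains neither $a$ nor $b$. It contains a line $G$ with $D\cdot G\le D^2/d$, and this line is small. By Lemma~\ref{lem:small}, $M=D-G$ lies in $\NN$. Moreover
\[
M^2-\deg M=D^2-d-2D\cdot G\ge(d+2)(1-2/d)-d\ge-1.
\]
The left side is even, so it is nonnegative. Lemmas~\ref{lem:line} and~\ref{lem:moves}(2) now capture $M$.
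\end{proof}

\begin{lemma}
Statement $(*)$ holds if at most one line $e$ has $D\cdot e=1$.
\end{lemma}
\begin{proof}
Call a line $G$ {\em good} if it is small and $D-G$ is positive. We claim that every monomial $Z$ in negative curves that misses $P$ contains a good line.

If $m\ge2$, take a line of $Z$ with $D\cdot G$ minimal. If $m=1$ and $Z$ contains $e$, take $G=e$. If $m=1$ and $Z$ does not contain $e$, at most one of its $d$ lines meets $e$. Discard that line, or any line if none meets $e$. The other $d-1$ lines contribute at most $D^2-2$ to $D\cdot Z$, so one of them is small.

An exceptional class $N$ with $D\cdot N=1$ is the sum of $e$ and of curves in $P$, so $G\cdot N\le0$. Together with Lemma~\ref{lem:small}, this proves the claim.

If Lemma~\ref{lem:start} applies, the good lines are captured. So assume that $D$ is ample, that there are no centres, and that $X$ has no special class.

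{\em Case $K^2\ge2$.} Let $G\ne a$ be good. For each exceptional class $N$, one of $G\cdot N$ and $a\cdot N$ is at most $1$. So $D-G-a\in\NN$.

Suppose that $D-G-a=tQ$ with $t\ge2$. Then $a\cdot v=(D-G)\cdot v\ge1$ for all vertical $v$. Also $a\cdot Q\le2$, because $K^2\ge2$. So $a\cdot v=1$ for all $v$, and likewise $G\cdot v=1$. The vertical classes and $K$ span $\Pic(X)\otimes\mathbb Q$, so $G=a$, a contradiction.

Thus $D-G-a$ is full. Parts (3) and (2) of Lemma~\ref{lem:moves} capture $s$ and all good lines.

{\em Case $K^2=1$.} Capture $s$ and $s'$. If $G$ is good, then $B-G\in\NN$. Suppose $B-G=tQ$ with $t\ge2$, and put $\mu=G\cdot Q$. Then
\[
d=2t+2,\qquad D\cdot G=t\mu,\qquad D^2=2+4t+2t\mu,
\]
and~\eqref{eq:small} gives $\mu\le1$. So $D\cdot Q\le3$, and each of the seven vertical pairs contains a class $v$ with $D\cdot v=1$. These classes are lines because $D$ is ample, contrary to the hypothesis. Hence $B-G$ is full.

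Some monomial misses $p_0$. It consists of negative curves, so there is a good line $a$ missing $p_0$. Capture $a$ by Lemma~\ref{lem:moves}(4). To capture another good line $G$, we need a member of $T=D-G-a$ missing $p_0$. We have
\[
T^2+\deg T\ge D^2-4\lfloor\tau\rfloor+d-4\ge0.
\]
The last inequality is immediate unless $m=1$ and $d=4$. In that case $D^2\in\{6,8,10\}$ by~\eqref{eq:hodge}, and $\lfloor\tau\rfloor$ is $1,2,2$ respectively.

By Riemann--Roch and Zariski decomposition on a Del Pezzo surface, $T=T_1+\sum n_iN_i$. Here $T_1\in\NN$, and the $N_i$ are exceptional classes with $n_i>0$, $T\cdot N_i<0$ and $T_1\cdot N_i=0$. As $T_1\ne-K$, it has a member missing $p_0$.

Let $\alpha$ be an effective root. For $N=-K-\alpha$ we have $a\cdot N\le1\le(D-G)\cdot N$. For $N=-K+\alpha$ we have $D\cdot N\ge5\ge(G+a)\cdot N$. So no $N_i$ has either form, and~\eqref{eq:p0} finishes the proof.
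\end{proof}

\section{Divisors of genus one}\label{sec:genusone}

Now $D=-K$ and $3\le d\le6$. The sections of $D$ are the hyperplanes of $\pp^d\supset Y$, and $P$ consists of the centres and the singular points of $Y$. We write $\langle G\rangle$ for the linear span of the image of a curve $G$. If $d\ge4$, the plane of a conic of $Y$ meets $Y$ only in that conic. We use two rules.
\begin{enumerate}
\item[(R1)] If $p,q\in P$ are captured and $\langle G\rangle$ misses the line $pq$, then $G$ is captured.
\item[(R2)] If $Y$ is smooth, a line $G$ meeting two disjoint captured lines is captured.
\end{enumerate}
In both cases the form $u\mapsto\varphi(Gu)$ vanishes on two different hyperplanes of $R_{D-G}$.

\begin{lemma}
Statement $(*)$ holds if $Y$ is smooth and $|P|\le1$.
\end{lemma}
\begin{proof}
Write $X$ as a blow up of $\pp^2$ at $p_1,\dots,p_n$, with exceptional curves $E_i$ and lines $F_{ij}=L-E_i-E_j$. Capture $E_1$ and $E_2$.

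If $n=6$, then (R2) captures the four conics through $p_1,p_2$ and three more points, and then all $E_i$. Let $n\le5$ and $i\ge3$. The class $D-F_{1i}$ contracts $E_1$. It has a member that contains $E_2$ and misses $E_1$, given by two plane lines through $p_2$. So $F_{1i}$ is captured. The same holds for $F_{2i}$, and (R2) captures $E_i$.

Every other line meets two of the $E_i$. So $\varphi$ vanishes on all sections reducible on $X$.

Let $p$ be a centre. If these sections do not span $W_p$, all reducible hyperplane sections through $p$ contain some line $\Lambda\ni p$ of $\pp^d$. Then $\Lambda\subset\langle G,p\rangle$ for every line $G$ of $Y$, so $\Lambda$ meets all lines of $Y$. No line of $Y$ does this. Hence $\Lambda\not\subset Y$ and $p$ lies on no line. But then $\Lambda$ meets $Y$ at $p$ and on three disjoint lines, which forces $\Lambda\subset Y$.
\end{proof}

\begin{lemma}
Statement $(*)$ holds if $P$ is a single singular point $p$.
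\end{lemma}
\begin{proof}
Capture $p$. If there is a long monomial $Z_0$ missing $p$, subtract a multiple of evaluation at $p$ so that $\varphi(Z_0)=0$. Whenever $\varphi$ vanishes on a reducible section missing $p$, all its factors are captured. Let $Z$ be another long monomial missing $p$. We find a captured factor of $Z$.

Suppose one of $Z,Z_0$ has a special factor $f$. The other contains no component of the tail. If $f$ is a conic class, then $D\cdot f=2$, so the other monomial has a vertical factor, which must be $f$. In case (T3) we have $D\cdot f=3$, so the other monomial consists of three plane lines. They miss the $(-2)$-curves, hence they miss the centre, and they equal $f$. So $f$ is a common factor.

Otherwise both monomials consist of lines, and we may assume that they have no common factor. Choose $G_0$ in $Z_0$ and $G$ in $Z$ with $G_0\cdot G=1$. Their plane misses $p$. This is clear for $d\ge4$. For $d=3$, the plane section would be smooth at $p$, which is impossible. So some hyperplane contains $G_0$ and $G$ and misses $p$, and $G$ is captured.
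\end{proof}

\begin{lemma}\label{lem:twopoints}
Statement $(*)$ holds if $|P|\ge2$.
\end{lemma}
\begin{proof}
We first choose two captured points $p,q$. If $|P|=2$ or $P$ is not collinear, capture all of $P$. Take any two of its points, with $p$ singular if possible.

Suppose instead that $P$ is collinear and $|P|\ge3$. Its line lies on $Y$: this is clear for $d\ge4$, and for $d=3$ there are at most two centres, so one of the points is singular. Let $\ell$ be this line on $X$. It contains at most one centre. It cannot meet three disjoint $(-2)$-curves, since adding them to $2\ell$ would give a class of degree $2$ and square $2$. So $P$ consists of a centre $q$ and two singular points, and $\ell$ meets $(-2)$-curves $y,y'$ over these two points.

If $y$ and $y'$ have neighbouring $(-2)$-curves $\sigma$ and $\sigma'$, then
\[
T=\sigma+2y+3\ell+2y'+\sigma'
\]
has degree $3$ and $T^2\ge3$. By the Hodge index theorem $d=3$ and $T=-K$. No further $(-2)$-curve meets $T$, so both points have type $A_2$ and $D$ is collinear of type (b). This case is excluded. So one of the singular points is a node $p'$, say the image of $y'$. Let $p$ be the other one, and capture $p$ and $q$.

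In all cases the centres are captured. Let $Z$ be a long monomial with $\varphi(Z)\ne0$. Its hyperplane meets the line $\Lambda=pq$ in a single point $o\ne p,q$. By (R1), $o\in\langle G\rangle$ for every factor $G$ of positive degree.

We claim that $o\in Y$. This is clear if some factor is a line. Otherwise $d=6$ and $Z$ consists of three conics, any two of which meet once. Two of their planes span a $\pp^4$, so these planes meet only in a point of $Y$.

Suppose $\Lambda\subset Y$, and let $\ell$ be this line on $X$. Then $Z\cdot\ell=1$. If $o$ is a smooth point, only one factor passes through it. So some factor of degree $1$ or $2$ misses $o$.

If $o$ is singular, it is not captured, so $o=p'$. Then $y'$ has multiplicity one in $Z$, and $Z\cdot y'=0$ shows that at most two other factors meet $y'$. So a factor $G$ of positive degree misses $o$. It is not special of type (T3), because $y'$ would then lie in its tail and $p'$ would not be a node. Again $\deg G\le2$.

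In both cases we have a factor $G$ with $o\notin G=\langle G\rangle\cap Y$, a contradiction.

So $\Lambda\not\subset Y$. As $\Lambda$ contains three points of $Y$, we have $d=3$ and $p$ is smooth. By the choice of $p$, the surface $Y$ is smooth. Every line missing $o$ is captured, because it passes through $p$ or $q$, or misses $\Lambda$. A line through $o$ meets five pairs of coplanar lines, and at least four of these pairs miss $o$. So (R2) captures it. Hence $\varphi(Z)=0$.
\end{proof}

\section{The theorem of Batyrev and Popov type}\label{sec:main}

We now return to an arbitrary weak Del Pezzo surface and collect the results.

\begin{theorem}\label{thm:main}
Let $X$ be a weak Del Pezzo surface over an algebraically closed field, and let $\Cox(X)=S/I$ be a minimal presentation.
\begin{enumerate}
\item If $D$ is not collinear, every minimal relation of Picard degree $D$ contains a monomial with at most two factors of positive degree, counted with multiplicity.
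\item If $D$ is collinear, then $b_{1,D}=1$.
\item The ideal $I$ is generated in anticanonical degree at most $6$. For each value $1\le K^2\le5$ there is a surface with a minimal relation of degree $6$.
\end{enumerate}
In particular, if $\Cox(X)$ is generated in degree at most $\gamma$, then $I$ is generated in degree at most $\max(3,2\gamma)$.
\end{theorem}
\begin{proof}
Statement $(*)$ holds by Lemma~\ref{lem:lowrank} and Sections~\ref{sec:genustwo} and~\ref{sec:genusone}. If $D$ is not collinear and all monomials of $F\in I_D$ are long, every cocycle vanishes on $F$. So $F\in\nn I$ by Lemma~\ref{lem:dual}. This proves (1). In the same way $(*)$ gives $b_{1,D}=0$ for $\deg D\ge7$.

Part (2) follows from Lemma~\ref{lem:points}(2). This is immediate in type (a). In type (b), the equality $-K=T$ from Lemma~\ref{lem:twopoints} shows that every line of the cubic passes through a singular point. So does every reducible plane section.

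For sharpness, let $X'$ be the minimal resolution of $\pp(1,2,3)$. It has $K^2=6$, and its only line joins the two singular points. Blow up a general point of that line. Then blow up at most four more points, each a general point of the newest exceptional curve. The Picard group of $\pp(1,2,3)$ is generated by the anticanonical class, so every reducible anticanonical curve passes through a singular point. Lemma~\ref{lem:points}(2) gives $b_{1,D}=1$ for the pullback $D$ of $-K_{X'}$, which has degree $6$.
\end{proof}

For $K^2=3$ the last example is the $E_6$ cubic, whose relation was found in~\cite{HT}.

\begin{corollary}
Let $X$ be a weak Del Pezzo surface with $K^2\le5$. The following are equivalent:
\begin{enumerate}
\item $\Cox(X)$ is generated in degree at most one, with relations of degree at most two;
\item every singular point of $Y$ has Milnor number at most $6-K^2$.
\end{enumerate}
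\end{corollary}
\begin{proof}
Note that $6-K^2=n-3$.

Assume (2). A tail contains at least $n-2$ connected $(-2)$-curves. For a collinear class, the strict transform of the line and the $(-2)$-curves over its three points also form a connected set of $n-2$ curves. So $X$ has no special and no collinear class. By Lemma~\ref{lem:gens} and Theorem~\ref{thm:main}, it remains to see that the generator $s$ is redundant when $K^2\ge2$.

If $Y$ is smooth, this was shown in the proof of Lemma~\ref{lem:gens}. If $Y$ has two singular points $p,q$, then $R_{-K}=W_p+W_q$. Suppose $Y$ has exactly one singular point $p$. Its Picard rank is at least two, so it carries a base point free class not proportional to $K$. A monomial of that degree missing $p$ contains a line missing $p$. This line is a component of an anticanonical curve missing $p$, which spans $R_{-K}$ together with $W_p$.

Conversely, suppose some Milnor number is at least $n-2$. Then $n-2$ of the $(-2)$-curves span an irreducible subsystem of the root system of $X$. Up to the Weyl group, these subsystems are the ones in the following table~\cite{Dyn}. Each is spanned by the $(-2)$-curves of a configuration of type (a), with the indicated numbers of blow ups over the three centres.
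\begin{center}
\begin{tabular}{c|l}
$n$ & subsystems of rank $n-2$\\
\hline
$4$ & $A_2$: $(1,1,2)$\\
$5$ & two classes of $A_3$: $(1,1,3)$, $(1,2,2)$\\
$6$ & $A_4$: $(1,1,4)$; \ $D_4$: $(2,2,2)$\\
$7$ & two classes of $A_5$: $(1,1,5)$, $(1,2,4)$; \ $D_5$: $(2,2,3)$\\
$8$ & $A_6$: $(1,1,6)$; \ $D_6$: $(2,2,4)$; \ $E_6$: $(2,3,3)$
\end{tabular}
\end{center}
For $n=5$ and $n=7$, the two classes are distinguished by the roots orthogonal to them.

Hence there are a Weyl translate $L,E_1,\dots,E_n$ of the standard basis and a partition of the indices into three blocks with the following property. The differences $E_i-E_j$ within a block are effective up to sign, and so is a root $L-E_i-E_j-E_k$ with one index in each block. Reflections in $(-2)$-curves preserve this property, so we may assume that $L$ is nef.

The morphism to $\pp^2$ defined by $L$ then has at most three centres. They lie on a line whose strict transform is a $(-2)$-curve. If there are three centres, then $L$ is collinear and there is a minimal relation of degree $3$. Otherwise the line passes through a blown up point infinitely near to one of the centres. The pencil of lines through that centre has only one reducible fibre, so $\Cox(X)$ needs a generator of degree $2$. In both cases (1) fails.
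\end{proof}

\end{document}
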